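\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the fusion module criterion for coamenability of coideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Anderson-Sackaney and Vainerman states that the $g$-quasi-regular representation attached to a coideal of a compact quantum group weakly contains the counit exactly when the associated fusion module is amenable. We give a short proof in full generality, which compares moments by means of a rank estimate and Jensen's inequality. We also show that the equality of norms used in the original argument can fail when $g\neq1$.
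\end{abstract}

\section{Introduction}

In \cite{K08} Kyed showed that coamenability of a compact quantum group (CQG) $G$ is equivalent to amenability of its fusion algebra in the sense of Hiai and Izumi \cite{HI98}. Anderson-Sackaney and Vainerman \cite{AV23} gave a relative version of this result. To a coideal $\cO(H\backslash G)$ they attach a {\it fusion module} with basis $\Irr(H)$, on which each $u\in\Rep(G)$ acts by a matrix $\Gamma_u$ of multiplicities. When the codual $l^\infty(\hat H)$ has a $g$-invariant integral in the sense of De Commer and Dzokou Talla \cite{dCDT22}, they also construct a {\it $g$-quasi-regular representation} $\lambda^g_H$ of $\cO(G)$. They call $H$ {\it $g$-coamenable} if $\lambda^g_H$ weakly contains the counit.

The purpose of this paper is to give a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{AV23}}]\label{main}
Suppose that $\cO(H\backslash G)$ is a coideal of a CQG $G$ with $g$-integrable codual $l^\infty(\hat H)$. The following are equivalent:
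\begin{enumerate}
\item $H$ is $g$-coamenable;
\item the fusion module $\mathbb C[\Rep(H)]$ over $\mathbb C[\Rep(G)]$, with the classical dimension functions, is amenable.
\end{enumerate}
\end{theorem}

By Kesten's criterion, the task is to compare $\|\lambda^g_H(\chi(u))\|$ with $\|\Gamma_u\|$, where $\chi(u)=\sum_iu_{ii}$. The argument in \cite{AV23} follows \cite{K08}. It uses a Plancherel theorem, a $C^*$-completion of the fusion algebra, an isometric embedding of that completion and a chain of inclusions of Hilbert spaces, in order to conclude that the two norms agree on the whole fusion algebra \cite[Lemma 4.13]{AV23}. This conclusion can fail when $g\ne1$ (Example~\ref{counter}), so the proof below also closes a gap. Related amenability properties of actions and of quantum hypergroups have since been studied in \cite{dCDR24,DR26,AV26}, but we know of no other proof of Theorem~\ref{main}.

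We need none of those constructions. The canonical vector state of $\lambda^g_H$, applied to the entries of $w\in\Rep(G)$, gives the matrix $g^{-1/2}P$, where $P$ is the projection onto the $H$-fixed vectors of $w$. So the moments on the two sides are $\Tr(g^{-1/2}P)$ and $\Tr(P)$, and the proof comes down to two remarks about finite matrices:
\begin{enumerate}
\item[(1)] $g^{-1/2}P$ is a contraction of rank $\Tr(P)$;
\item[(2)] $\Tr(P)^{1+s}\le\Tr(g^{-1/2}P)^s\,\Tr(g^{s/2})$ for $s>0$, by Jensen's inequality.
\end{enumerate}
Applied to tensor powers, (1) gives one implication, and (2) gives the other as $s\to0$.

Computing such norms from moments goes back to Kesten \cite{Ke59}, and our use of (2) is a variant of Chernoff's exponential moment bound \cite{C52}. The quantum Kesten criterion is due to Skandalis and Banica \cite[Section 6]{B99}; we include its proof. The proof of Theorem~\ref{main} takes only definitions from \cite{AV23}, and otherwise relies on the basic facts recalled in Section~2.

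\section{Preliminaries}

\subsection{Compact quantum groups and their coideals}

We refer to \cite{NT13} for CQGs. Let $(\cO(G),\Delta_G,\epsilon_G,S_G)$ be the Hopf $*$-algebra of $G$. An element of $\Rep(G)$ is a unitary matrix $u=[u_{ij}]\in M_{n_u}(\cO(G))$ with
$$\Delta_G(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad \epsilon_G(u_{ij})=\delta_{ij},\qquad S_G(u_{ij})=u_{ji}^*.$$
The tensor product $u\cdot v$ has entries $u_{ij}v_{kl}$. The conjugate $\bar u$ is similar to $[u_{ij}^*]$ through a scalar matrix, and $u$ is {\bf self-conjugate} if $u\cong\bar u$. The map $\chi(u)=\sum_iu_{ii}$ is additive and multiplicative, and $\chi(\bar u)=\chi(u)^*$. Each element of $\cO(G)$ is a linear combination of the entries of a single, possibly reducible, $v\in\Rep(G)$.

The linear dual $\cO(G)^*$ is a $*$-algebra under convolution. The $*$-representations $\pi_u(x)=[x(u_{ij})]$ identify it with $\prod_{u\in\Irr(G)}M_{n_u}$. For $x\in\cO(G)^*$ and $a,b\in\cO(G)$ we write
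$$(x\triangleleft a)(b)=x(ab),\qquad x\,\hat\triangleright\,a=(\id\otimes x)\Delta_G(a).$$
A {\bf character} is a unital multiplicative functional $g\in\cO(G)^*$. Multiplicativity means that $\pi_{u\cdot v}(g)=\pi_u(g)\otimes\pi_v(g)$. Unitarity of $u$ gives $\pi_u(g)^{-1}=[g(u_{ji}^*)]_{i,j}$, so $\det\pi_{\bar u}(g)=\det\pi_u(g)^{-1}$. If all the matrices $\pi_u(g)$ are positive, it follows that the real powers of $g$ are characters and that
\begin{equation}\label{det}
\det\pi_u(g)=1\quad\text{for self-conjugate }u.
\end{equation}

A {\bf coideal} is a unital $*$-subalgebra $A=\cO(H\backslash G)$ of $\cO(G)$ with $\Delta_G(A)\subseteq A\otimes\cO(G)$. It determines the coalgebra $\cO(H)=\cO(G)/\cO(G)A_+$, where $A_+=A\cap\ker\epsilon_G$. The following facts hold for every coideal; see \cite[Section 1.2]{dCDT22}, which builds on \cite{Ch18}.
\begin{itemize}
\item $\cO(H)^*$ is a unital $*$-subalgebra of $\cO(G)^*$, isomorphic to $\prod_{\alpha\in\Irr(H)}M_{n_\alpha}$. Here $\Irr(H)$ is the set of classes of irreducible subrepresentations of the restrictions $u|_H$ of the $\pi_u$ to $\cO(H)^*$.
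\item For $u\in\Rep(G)$, the formula $\Delta_u(x)=[x\triangleleft u_{ij}]$ defines a unital $*$-homomorphism $\cO(H)^*\to M_{n_u}(\cO(H)^*)$. It is the dual coproduct followed by $\pi_u\otimes\id$.
\item Let $P_H\in\cO(H)^*$ be the support projection of the trivial representation $\mathbf 1:x\mapsto x(1)$, so that $P_Hx=x(1)P_H$ for $x\in\cO(H)^*$. Then, by \cite[Lemma 1.6]{dCDT22},
\begin{equation}\label{cyclic}
c_{00}(\hat H):=\bigoplus_{\alpha\in\Irr(H)}M_{n_\alpha}=P_H\triangleleft\cO(G).
\end{equation}
\end{itemize}
The bounded elements of $\cO(H)^*$ form the {\bf codual} $l^\infty(\hat H)$.

\subsection{Fusion modules}

The fusion module $\mathbb C[\Rep(H)]$ has basis $\Irr(H)$ and dimension function $\alpha\mapsto n_\alpha$. Its structure constant $c^\beta_{u,\alpha}$ is the multiplicity of $\beta$ in $u\circ\alpha=(\id\otimes\alpha)\Delta_u$. We have Frobenius reciprocity $c^\beta_{u,\alpha}=c^\alpha_{\bar u,\beta}$, and $\sum_\beta c^\beta_{u,\alpha}n_\beta=n_un_\alpha$. By the Schur test with weights $n_\alpha$, the formula $\Gamma_ue_\alpha=\sum_\beta c^\beta_{u,\alpha}e_\beta$ defines an operator on $l^2(\Irr(H))$ with $\|\Gamma_u\|\le n_u$. The map $u\mapsto\Gamma_u$ is additive and multiplicative, and $\Gamma_{\bar u}=\Gamma_u^*$.

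\begin{definition}[{\cite[Definition 3.4]{AV23}}]
The fusion module is {\bf amenable} if $\Gamma_\mu=\sum_u\mu(u)\Gamma_u/n_u$ has norm $1$ for all probability measures $\mu$ on $\Irr(G)$.
\end{definition}

As $\|\Gamma_\mu-\Gamma_\nu\|\le\|\mu-\nu\|_1$, it is enough to test finitely supported $\mu$ with rational values. These give precisely the operators $\Gamma_v/n_v$ with $v\in\Rep(G)$ (compare \cite[Proposition 3.5]{AV23}). Since $\|\Gamma_v\|^2=\|\Gamma_{\bar v\cdot v}\|$, amenability therefore means that
\begin{equation}\label{amen}
\|\Gamma_u\|=n_u\quad\text{for every self-conjugate }u\in\Rep(G).
\end{equation}

For $w\in\Rep(G)$ put $P_w=\pi_w(P_H)$. The rank $m(w)$ of this projection is the multiplicity of $\mathbf 1$ in $w|_H=w\circ\mathbf 1$, so
\begin{equation}\label{mult}
m(w)=\Tr(P_w)=\langle\Gamma_we_{\mathbf 1},e_{\mathbf 1}\rangle .
\end{equation}

\section{Coideals with relatively integrable coduals}

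\subsection{The $g$-Quasi-Regular Representation and Its Vector State}

\begin{definition}[{\cite{dCDT22,AV23}}]
Let $g$ be a character. The codual $l^\infty(\hat H)$ is {\bf $g$-integrable} if there is a nonzero positive functional $\psi$ on $c_{00}(\hat H)$ with $\psi(x\triangleleft a)=g(a)\psi(x)$ for all $x\in c_{00}(\hat H)$ and $a\in\cO(G)$.
\end{definition}

Fix such $g$ and $\psi$. By \eqref{cyclic} we may normalize $\psi(P_H)=1$. The invariance condition reads $(\id\otimes\psi)\Delta_u(x)=\psi(x)\pi_u(g)$, and taking $x=P_H$ shows that $\pi_u(g)$ is positive. We put
$$\rho_u=\pi_u(g)^{-1/2},\qquad\text{so that}\qquad\rho_{u\cdot v}=\rho_u\otimes\rho_v.$$
Let $\eta:c_{00}(\hat H)\to l^2_g(\hat H)$ be the GNS map of $\psi$, with $\langle\eta(x),\eta(y)\rangle=\psi(y^*x)$.

\begin{definition}[{\cite[Definitions 4.5 and 4.10]{AV23}}]
The {\bf $g$-quasi-regular representation} $\lambda=\lambda^g_H$ of $\cO(G)$ on $l^2_g(\hat H)$ is given by
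$$\lambda(a)\eta(x)=\eta\big(x\triangleleft(g^{-1/2}\,\hat\triangleright\,S_G^{-1}(a))\big).$$
We call $H$ {\bf $g$-coamenable} if $|\epsilon_G(a)|\le\|\lambda(a)\|$ for all $a\in\cO(G)$.
\end{definition}

For $a=u_{ji}^*=S_G(u_{ij})$ the defining formula becomes
\begin{equation}\label{lambda}
\lambda(u_{ji}^*)\eta(x)=\eta\big((\Delta_u(x)\rho_u)_{ij}\big).
\end{equation}

\begin{remark}
The definition presupposes that $\lambda$ is a $*$-representation \cite[Proposition 4.4]{AV23}. Here is a direct check. The formula gives a unital left action on $c_{00}(\hat H)$, because $\triangleleft$ is a right action and $a\mapsto g^{-1/2}\,\hat\triangleright\,S_G^{-1}(a)$ reverses products. By \eqref{lambda} and invariance,
$$\sum_i\langle\lambda(u_{ji}^*)\eta(x),\lambda(u_{ki}^*)\eta(y)\rangle=\psi\big((\rho_u\Delta_u(y^*x)\rho_u)_{kj}\big)=\delta_{jk}\psi(y^*x).$$
So $(\id\otimes\lambda)(u^*)$ is isometric. It has the inverse $(\id\otimes\lambda)(u)$, and hence the two extend to mutually adjoint unitaries.
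\end{remark}

Let $\xi=\eta(P_H)$. This unit vector is cyclic by \eqref{cyclic}, since the map $a\mapsto g^{-1/2}\,\hat\triangleright\,S_G^{-1}(a)$ is bijective. The state $\omega(a)=\langle\lambda(a)\xi,\xi\rangle$ appears in \cite{AV23} as $\omega^g_H$. We need it in matrix form.

\begin{lemma}\label{state}
For $w\in\Rep(G)$ we have $[\omega(w_{ij})]=\rho_wP_w$. This matrix is a contraction of rank $m(w)$.
\end{lemma}
\begin{proof}
We have $\langle\eta(x),\xi\rangle=\psi(P_Hx)=x(1)$ and $(P_H\triangleleft a)(1)=P_H(a)$. So \eqref{lambda} gives $\omega(w_{ji}^*)=(P_w\rho_w)_{ij}$, and the formula follows by complex conjugation. The matrix is a compression of the unitary $(\id\otimes\lambda)(w)$, and it has the rank of $P_w$ because $\rho_w$ is invertible.
\end{proof}

\subsection{$g$-Coamenability and Norms of Fusion Operators}

We start with Kesten's criterion. The argument is the usual one; see \cite[Section 6]{B99}, \cite[Theorem 4.4]{K08} and \cite[Proposition 4.11]{AV23}.

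\begin{lemma}\label{kesten}
$H$ is $g$-coamenable if and only if $\|\lambda(\chi(u))\|=n_u$ for every self-conjugate $u\in\Rep(G)$.
\end{lemma}
\begin{proof}
We always have $\|\lambda(\chi(u))\|\le n_u=\epsilon_G(\chi(u))$, which gives necessity. Conversely, let $v\in\Rep(G)$ and $X=\lambda(\chi(v)+\chi(v)^*)$. Then $\|X\|\le2n_v$, and $\|1+X\|=1+2n_v$ by the hypothesis for $1\oplus v\oplus\bar v$. So the positive operator
$$2n_v-X=\sum_{i,j}(\lambda(v_{ij})-\delta_{ij})^*(\lambda(v_{ij})-\delta_{ij})$$
is not invertible, and there are unit vectors $\zeta_k$ with $\lambda(v_{ij})\zeta_k-\delta_{ij}\zeta_k\to0$ for all $i,j$. Hence $|\epsilon_G(a)|\le\|\lambda(a)\|$ for all $a$ in the span of the $v_{ij}$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{compare}
Let $u\in\Rep(G)$ be self-conjugate and $T=\lambda(\chi(u))$. Then, for every $s>0$,
$$\|T\|\le\|\Gamma_u\|\qquad\text{and}\qquad\|\Gamma_u\|^{1+s}\le\|T\|^s\,\Tr(\rho_u^{-s}).$$
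\end{proposition}
\begin{proof}
Both $T$ and $\Gamma_u$ are self-adjoint. A bounded self-adjoint operator $X$ has norm at most $r$ as soon as $\|X^k\zeta\|=O(r^k)$ for each $\zeta$ in a total set, since its spectral projection for $\{|t|>r\}$ kills every such $\zeta$. For $v\in\Rep(G)$ and $k\geq1$ put $w=\bar v\cdot u^{2k}\cdot v$. By \eqref{mult},
$$m(w)=\|\Gamma_u^k\Gamma_ve_{\mathbf 1}\|^2.$$

For the first inequality, let $a\in\cO(G)$. Choose $v$ and scalar matrices $B,C$ with $a=\sum B_{ji}v_{ij}$ and $a^*=\sum C_{ji}\bar v_{ij}$. By Lemma~\ref{state} the trace norm of $\rho_wP_w$ is at most $m(w)$, and
\begin{align*}
\|T^k\lambda(a)\xi\|^2=\omega(a^*\chi(u)^{2k}a)&=\Tr\big((C\otimes1\otimes B)\rho_wP_w\big)\\
&\le\|B\|\,\|C\|\,m(w)=O(\|\Gamma_u\|^{2k}).
\end{align*}
As $\xi$ is cyclic, $\|T\|\le\|\Gamma_u\|$.

For the second, let $\alpha\in\Irr(H)$ and choose $v$ such that $v|_H$ contains $\alpha$. All multiplicities are nonnegative, so $\|\Gamma_u^ke_\alpha\|^2\le m(w)$. Also $m(w)\geq1$, because $w$ contains the trivial representation. Jensen's inequality for the state $\Tr(\,\cdot\,P_w)/m(w)$ and the convex function $t\mapsto t^{-s}$ gives
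$$\left(\frac{\Tr(\rho_wP_w)}{m(w)}\right)^{-s}\le\frac{\Tr(\rho_w^{-s}P_w)}{m(w)}\le\frac{\Tr(\rho_w^{-s})}{m(w)}.$$
By Lemma~\ref{state}, $\Tr(\rho_wP_w)=\omega(\chi(w))\le n_v^2\|T\|^{2k}$. Since $\Tr(\rho_w^{-s})$ is multiplicative in $w$, we obtain
$$\|\Gamma_u^ke_\alpha\|^{2(1+s)}\le m(w)^{1+s}\le\Tr(\rho_wP_w)^s\,\Tr(\rho_w^{-s})=O\Big(\big(\|T\|^s\Tr(\rho_u^{-s})\big)^{2k}\Big).$$
The vectors $e_\alpha$ are total, so the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be self-conjugate and $T=\lambda(\chi(u))$. By \eqref{amen} and Lemma~\ref{kesten}, it suffices to show that $\|T\|=n_u$ if and only if $\|\Gamma_u\|=n_u$. One implication is immediate from $\|T\|\le\|\Gamma_u\|\le n_u$.

Conversely, if $\|\Gamma_u\|=n_u$, the second inequality of Proposition~\ref{compare} becomes
$$n_u\le\|T\|\left(\frac{\Tr(\rho_u^{-s})}{n_u}\right)^{1/s}.$$
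The last factor is a power mean of the eigenvalues of $\rho_u^{-1}$. As $s\to0$ it tends to their geometric mean, which is $1$ by \eqref{det}. Hence $\|T\|=n_u$.
\end{proof}

\subsection{An Example}

Extend $\chi$ and $\Gamma$ linearly to the fusion algebra. In \cite[Lemma 4.13]{AV23} it is asserted that $\|\lambda(\chi(z))\|=\|\Gamma_z\|$ for all $z\in\mathbb C[\Rep(G)]$. The argument there identifies $\lambda(\chi(w))\xi$ with $\Gamma_we_{\mathbf 1}$. By Lemma~\ref{state}, this is isometric only if $\Tr(\rho_wP_w)=\Tr(P_w)$ for all $w$. The following example, which plays no part in the proof above, shows that the assertion itself can fail.

\begin{example}\label{counter}
Let $K=SU_q(2)$ with $0<q<1$, let $G=K^{cop}\times K$, and take the diagonal coideal $\cO(H\backslash G)=\Delta_K(\cO(K))$. Write $u_j$ and $v_j$ for the $(j+1)$-dimensional irreducible representations of the two factors, and put $u=u_1$, $v=v_1$. All of them are self-conjugate. By \cite[Proposition 4.8]{AV23}, the codual is $g$-integrable for a character $g$ such that $\pi_u(g)=1$ and $\pi_v(g)$ has eigenvalues $q^2$ and $q^{-2}$.

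For irreducible $w$, the number $m(w)$ is the multiplicity of $w$ in the comodule $\cO(H\backslash G)$ \cite[Section 1.2]{dCDT22}. The Peter--Weyl decomposition of $\cO(K)$ thus gives $m(u_i\cdot v_j)=\delta_{ij}$. By \eqref{mult}, $\Gamma_{u_j}e_{\mathbf 1}$ and $\Gamma_{v_j}e_{\mathbf 1}$ are unit vectors with inner product $1$. In other words, $u_j|_H$ is irreducible and equivalent to $v_j|_H$. These representations exhaust $\Irr(H)$, since $(u_i\cdot v_j)|_H\cong(u_i\cdot u_j)|_H$. The fusion algebra of $G$ is commutative, so for $z=u-v$ we get $\Gamma_z\Gamma_{u_j}e_{\mathbf 1}=\Gamma_{u_j}\Gamma_ze_{\mathbf 1}=0$ for all $j$. Hence $\Gamma_z=0$.

Now let $\zeta$ be a unit vector spanning the range of $P_{u\cdot v}$. By Lemma~\ref{state},
$$\omega(\chi(u)^2)=\omega(\chi(v)^2)=1,\qquad\omega(\chi(u)\chi(v))=\langle\rho_{u\cdot v}\zeta,\zeta\rangle,\qquad\|\rho_{u\cdot v}\zeta\|\le1.$$
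Since $1$ is not an eigenvalue of $\rho_{u\cdot v}$, we have $\langle\rho_{u\cdot v}\zeta,\zeta\rangle<1$. Therefore
$$\|\lambda(\chi(z))\xi\|^2=2-2\langle\rho_{u\cdot v}\zeta,\zeta\rangle>0,$$
and $\|\lambda(\chi(z))\|\neq\|\Gamma_z\|$.
\end{example}

\end{document}
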